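# Irreducibility of the two-dimensional Yang–Mills measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area-preserving diffeomorphisms of a closed oriented surface act unitarily on the gauge-invariant observables of the Yang–Mills measure. We decompose this representation when the structure group is simple and simply connected. On the observables of mean zero, its commutant is the algebra of an explicit finite group; for $SU(2)$ on the sphere, the representation is irreducible. Distinct structure groups or coupling constants give disjoint representations. All of them extend continuously to area-preserving homeomorphisms, and all are disjoint from the representations built on configurations of points. It follows that no white noise can be extracted equivariantly from the measure, which confirms a suggestion of T. Lévy.

## Introduction

The square-integrable functionals of a Gaussian field split into Wiener chaoses, and every symmetry of the field respects this splitting. The two-dimensional Yang–Mills measure is often described as the law of a connection whose curvature is a white noise, and it is invariant under area-preserving diffeomorphisms. One may therefore ask how much of the Gaussian structure is visible in its gauge-invariant observables. We show that, for a simple and simply connected structure group, none of it is.

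### 0.1. The Abelian analogue

Let $\Sigma$ be a closed connected oriented surface with an area form $\omega$. Let $\mathcal G$ be the group of area-preserving diffeomorphisms of $\Sigma$ which are isotopic to the identity.

When the structure group is $U(1)$, a white noise can be recovered from the holonomies along small loops [L1, Chapter 3]. Its chaoses give infinitely many mutually orthogonal $\mathcal G$-invariant spaces of observables.

For a semisimple group, Lévy proved an asymptotic independence theorem for small loops, and took it as evidence that no white noise can be extracted from the measure [L1]. Every atomless probability space carries a white noise, so the statement needs a restriction on the construction. We ask that the construction use no structure on $\Sigma$ besides its area form, that is, that it commute with $\mathcal G$. The question then becomes part of a larger one: how do the observables decompose under $\mathcal G$?

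### 0.2. The Yang–Mills representation

Let $K$ be a compact, connected, simply connected Lie group whose Lie algebra $\mathfrak k$ is simple. We choose an invariant inner product on $\mathfrak k$, which amounts to choosing the coupling constant. The Yang–Mills measure is the law of a $K$-valued process $H$ indexed by paths on $\Sigma$.

Let $\mathcal A$ be the $\sigma$-field generated by the variables $f(H(l_1),\dots,H(l_k))$, where the loops $l_i$ have a common base point and $f$ is continuous and invariant under simultaneous conjugation. The group $\mathcal G$ acts unitarily on $\mathcal H=L^2(\mathcal A)$ by
$$\pi(\varphi)\,f(H(l_1),\dots,H(l_k))=f(H(\varphi l_1),\dots,H(\varphi l_k)).$$
We denote by $\mathcal H_0$ the orthogonal complement of the constants.

If $\theta$ is an automorphism of $K$ and $\chi:\pi_1(\Sigma)\to Z(K)$ is a homomorphism into the centre, the substitution $H(l)\mapsto\chi(l)\theta(H(l))$ preserves the measure. This defines an action on $\mathcal H$, commuting with $\mathcal G$, of the finite group
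$$\Lambda=H^1(\Sigma;Z(K))\rtimes\operatorname{Out}(K).$$

**Theorem A.** *The bounded operators on $\mathcal H_0$ which commute with $\pi(\mathcal G)$ are the linear combinations of elements of $\Lambda$. One has*
$$\mathcal H_0=\bigoplus_{\sigma}V_\sigma\otimes\mathcal H^\sigma ,$$
*where $V_\sigma$ runs over the irreducible representations of $\Lambda$, and the $\mathcal H^\sigma$ are infinite-dimensional, irreducible, pairwise inequivalent representations of $\mathcal G$.*

Thus $\mathcal H_0$ is irreducible for $SU(2)$ on the sphere, and for $G_2$, $F_4$ and $E_8$ on every surface.

Now let $K'$ be a second group of the same kind, with its own inner product. We mark with a prime the objects attached to it.

**Theorem B.** *Unless $\mathfrak k$ and $\mathfrak k'$ are isometrically isomorphic, every bounded intertwining operator from $\mathcal H_0$ to $\mathcal H_0'$ is zero.*

### 0.3. Homeomorphisms, particles and white noise

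The best known unitary representations of $\mathcal G$ describe particles. They act on square-integrable sections of a Hilbert bundle over the finite configurations of points of $\Sigma$, and a flow which is stationary near a configuration acts trivially on its fibre. This class includes the Poisson representations and those with braid statistics.

Call a vector $v$ of a unitary representation *insensitive* if $\pi(\varphi_n)v\to v$ whenever $\varphi_n$ is the time-one map of an area-preserving flow supported in a closed set $A_n$ whose area tends to zero. Every vector of a particle representation is insensitive, because only the configurations which meet $A_n$ are affected. Intertwining operators preserve this property.

**Theorem C.**

1. *The representation $\pi$ extends to a strongly continuous representation of the closure of $\mathcal G$ in $\operatorname{Homeo}(\Sigma)$.*
2. *The only insensitive vectors of $\mathcal H$ are the constants.*

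For the sphere, this closure consists of all homeomorphisms which preserve area and orientation [Oh, Si]. We obtain a continuum of irreducible unitary representations of this group, none of which occurs in a particle representation.

Let $L^2_0(\Sigma)$ be the space of square-integrable functions of mean zero. Call a coupling of $\mathcal A$ and $\mathcal A'$ *invariant* if $\mathbb E[\pi(\varphi)f\cdot\pi'(\varphi)g]=\mathbb E[fg]$ for all $\varphi$, $f$ and $g$.

**Corollary D.**

1. *Let $\xi$ be a map from $L^2_0(\Sigma)$ to the real $\mathcal A$-measurable random variables, continuous in probability, such that $\pi(\varphi)\xi(u)=\xi(u\circ\varphi^{-1})$. Then every $\xi(u)$ is deterministic.*
2. *Under the assumption of Theorem B, the only invariant coupling is the independent one. Every invariant coupling of $\mathcal A$ with itself is a convex combination of the independent coupling and the deterministic couplings given by $\Lambda$.*

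The first assertion excludes an equivariant white noise. Since $\xi$ need not be linear, it also excludes a $\mathfrak k$-valued white noise defined only up to a global rotation.

### 0.4. Organization

Section 1 shows that certain operators defined by moving a graph among weighted points are limits of operators coming from $\mathcal G$. Section 2 contains an auxiliary ergodicity result for braid groups. In Section 3, we identify the observables of a graph with the vectors fixed by its stabilizer, so that every intertwining operator preserves them.

Section 4 contains the main argument. Exchanging two small pieces of area across an edge produces a Dirichlet form. Carrying one of these pieces around a loop inserts the holonomy of that loop into the form. An intertwining operator must respect all the forms thus obtained, and this forces it to be local. Theorems A and B follow. Section 5 proves Theorem C and Corollary D.

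### 0.5. Bibliography

The Yang–Mills measure was constructed on the plane by Gross, King and Sengupta [GKS] and by Driver [Dr], and on compact surfaces by Sengupta [Se] and Lévy [L1]. We use the version indexed by rectifiable paths, and its description by facial lassos, from [L2]. The action of area-preserving diffeomorphisms on the measure, and unitary representations arising from it, were studied by Pickrell [P1, P2]. To our knowledge, the decomposition of $\mathcal H$ was not known for any non-Abelian group.

Representations of diffeomorphism groups on configuration spaces were developed by Vershik, Gelfand and Graev [VGG], by Ismagilov [Is], and by Goldin, Menikoff and Sharp; see the survey [GS]. Irreducible representations of functional dimension two for the sphere are the subject of [GK].

Braid groups were brought into the study of holonomy fields by Gabriel [Ga]. The passage from Dehn twists to flows in Section 2 is due to Goldman [Go], who proved Proposition 2.1 for $SU(2)$; see also [GX]. Pickrell and Xia [PX] treated arbitrary compact groups in positive genus. Lemma 3.1 is a version, in a stronger norm, of the asymptotic independence theorem of [L1].

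## 1. Graphs and holonomies

In this section, we recall the properties of the field and explain how to approximate discrete moves of a graph by elements of $\mathcal G$.

We write $|A|$ for the area of $A$, and $d$ and $r$ for the dimension and rank of $K$. The heat kernel $p_t$ is the density of $e^{t\Delta/2}$ with respect to the Haar probability measure. It is positive and real-analytic, and $p_t\le p_t(1)=O(t^{-d/2})$ as $t\to0$. If $x$ has density $p_t$, then $t^{-1/2}\log x$ converges to a standard Gaussian vector, with all its moments. We shall also use the fact that almost every pair of elements of $K$ generates a dense subgroup [Au].

### 1.1. The holonomy field

A *graph* is a finite graph embedded in $\Sigma$, whose edges are smooth oriented arcs and whose faces are open discs. We write $\Gamma\preccurlyeq\Gamma'$ if every edge of $\Gamma$ is a path in $\Gamma'$. We fix a Riemannian metric. A *geodesic graph* is a graph with geodesic edges and at least three faces.

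**Theorem 1.1** ([L2, Theorem 4.3.1 and Proposition 3.4.1]). *There is a process $H$ indexed by rectifiable paths, with $H(c^{-1})=H(c)^{-1}$ and $H(c_1c_2)=H(c_1)H(c_2)$, which has the following properties.*

1. *Its restriction to the set $E$ of edges of a graph has the density*
$$\rho(h)=Z^{-1}\prod_F p_{|F|}(h(\partial F))$$
*on $K^E$, where $Z$ does not depend on the graph.*
2. *If $c_n\to c$ uniformly, with fixed endpoints and with convergence of the lengths, then $H(c_n)\to H(c)$ in probability.*
3. *Its law on $\mathcal A$ is invariant under area-preserving diffeomorphisms.*

Our order of multiplication is opposite to that of [L2]; taking inverses exchanges the two conventions.

Let $\mathcal H_\Gamma\subset\mathcal H$ be the space of gauge-invariant functions in $L^2(K^E,\rho)$. These are also the conjugation-invariant functions on $\operatorname{Hom}(\pi_1\Gamma,K)$. Let $E_\Gamma$ be the orthogonal projection onto $\mathcal H_\Gamma$.

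Piecewise geodesic paths are dense for the convergence in property 2, and any finite family of them lies in a geodesic graph [L2, Sections 1.2 and 1.4]. Hence the spaces $\mathcal H_\Gamma$, for geodesic $\Gamma$, form a directed family with dense union.

The group $\Lambda$ preserves each $\mathcal H_\Gamma$. Its elements are represented by analytic isometries of $K^E$ which preserve $\rho$: one applies $\theta$ to each coordinate and multiplies by a $Z(K)$-valued cocycle representing $\chi$.

### 1.2. Weighted points

A *weighted set* is a finite set $Q\subset\Sigma$ with weights $a_q>0$ of sum $|\Sigma|$. The group $\pi_1(\Sigma\setminus Q)$ is free. A basis identifies $\operatorname{Hom}(\pi_1(\Sigma\setminus Q),K)$ with a power of $K$, and the Haar measure $dh$ does not depend on the basis. Set
$$\mu_Q(dh)=Z^{-1}\prod_{q\in Q}p_{a_q}(h(\partial q))\,dh,$$
where $\partial q$ is a small loop around $q$. If $Q$ has one point in each face of a graph, weighted by the area of that face, this is the law of Theorem 1.1.

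The next lemma is a form of [L2, Proposition 2.4.2].

**Lemma 1.2.** *Let $\Gamma$ be a graph disjoint from $Q$, in which each face $F$ contains the total weight $|F|$. In each $F$, choose a standard system of lassos around the points of $Q\cap F$, with product $\partial F$. Denote their holonomies by $x_{F,q}$. Under $\mu_Q$, the following assertions hold.*

1. *The restriction $h$ to $\Gamma$ has the law of Theorem 1.1. Given $h$, the tuples $(x_{F,q})_q$ are independent. Each has the law of independent variables of densities $p_{a_q}$, conditioned on their product being $h(\partial F)$.*
2. *If $|F|\le|\Sigma|/2$, the law of $(x_{F,q})_q$ is at most $C$ times the unconditioned law. The constant $C$ does not depend on $\Gamma$ or $Q$.*

*Proof.* A basis of $\pi_1\Gamma$, together with all the lassos but one in each face, is a basis of $\pi_1(\Sigma\setminus Q)$. The first assertion follows from the semigroup property.

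Next, use generators of $\pi_1\Gamma$ for which the product of the facial lassos equals $\prod_i[u_i,v_i]$. The density of $h(\partial F)$ at $x$ is then
$$Z^{-1}p_{|F|}(x)\int p_{|\Sigma|-|F|}\Big(x^{-1}\prod_i[u_i,v_i]\Big)\,du\,dv .$$
This gives the second assertion, with $C=Z^{-1}p_{|\Sigma|/2}(1)$. ∎

### 1.3. Moving a graph

**Lemma 1.3.** *Let $\omega'$ be an area form which equals $\omega$ near the vertices of a graph $\Gamma$ and gives the same area to each face. There is a diffeomorphism $\psi$ with $\psi^*\omega=\omega'$ which is isotopic to the identity, equals the identity near the vertices, and preserves each edge.*

*Proof.* Write $\omega'-\omega=d\alpha$. The integral of $\alpha$ around each face vanishes. After subtracting a closed form, we may therefore assume that its integral along every loop of $\Gamma$ vanishes.

Since $\alpha$ is closed near the vertices, there is a smooth function $u$ such that $\alpha-du$ vanishes near the vertices and on the tangent vectors to $\Gamma$. The vector field of Moser's argument [Mo], formed with $\alpha-du$, is tangent to $\Gamma$ and vanishes near the vertices. Its flow gives $\psi$. ∎

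A *placement* of $\Gamma$ with respect to $Q$ is a diffeomorphism $\beta$ of $\Sigma$, isotopic to the identity and equal to the identity near the vertices, such that $\beta(\Gamma)$ avoids $Q$ and each $\beta(F)$ contains the total weight $|F|$. It need not preserve area. By Lemma 1.2, the formula
$$(J_\beta f)(h)=f(h\circ\beta)$$
defines an isometry $J_\beta:\mathcal H_\Gamma\to L^2(\mu_Q)$.

Let $\mathcal G_\Gamma$ be the subgroup of $\mathcal G$ which preserves each oriented edge of $\Gamma$.

**Proposition 1.4.** *Let $\beta_1,\beta_2$ be two placements. There is a sequence $\varphi_n\in\mathcal G$, independent of $K$ and of its inner product, such that*
$$\langle\pi(\varphi_n)f,g\rangle\longrightarrow\langle J_{\beta_2}f,J_{\beta_1}g\rangle\qquad(f,g\in\mathcal H_\Gamma).$$
*If $\Gamma_0\preccurlyeq\Gamma$ and $\beta_1^{-1}\beta_2$ is the identity near $\Gamma_0$, one can take $\varphi_n\in\mathcal G_{\Gamma_0}$.*

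*Proof.* Replacing $Q$ by $\beta_1^{-1}Q$, we assume that $\beta_1=\mathrm{id}$ and write $\beta=\beta_2$. It suffices to treat continuous $f$ and $g$.

A small perturbation of $\beta$, which leaves it equal to the identity near the vertices and near $\Gamma_0$, ensures that $\Gamma\cup\beta(\Gamma)$ is a finite graph. This does not change $J_\beta$. Refine this graph to a graph $\Gamma^+$ which avoids $Q$ and has at most one point of $Q$ in each face.

Choose area forms $\omega_n$, equal to $\omega$ near the vertices of $\Gamma$, with two properties. Each face $F$ of $\Gamma$ has $\omega_n$-area $|F|$, and the $\omega_n$-area of each face of $\Gamma^+$ tends to the weight it contains. Lemma 1.3 gives diffeomorphisms $\psi_n$ which preserve the edges of $\Gamma$ and satisfy $\psi_n^*\omega=\omega_n$.

Take a basis of $\pi_1\Gamma^+$ containing lassos around all the faces except one, which meets $Q$. Under the law of $H\circ\psi_n$, the holonomies around the faces which do not meet $Q$ tend to $1$. The other factors of the density converge uniformly. Since $g(H\circ\psi_n)=g(H)$, we obtain
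$$\langle f(H\circ\psi_n\beta),g(H)\rangle\longrightarrow\langle J_\beta f,J_{\mathrm{id}}g\rangle.\tag{1.1}$$

We have $|\psi_n\beta(F)|\to|F|$ for each face of $\Gamma$. The dual graph is connected, so any small change of the face areas with sum zero can be produced by small bumps on the edges. Hence there are diffeomorphisms $\kappa_n$, equal to the identity near the vertices and tending to it in the $C^1$ topology, such that $|\kappa_n(F)|=|\psi_n\beta(F)|$.

Apply Lemma 1.3 to the graph $\kappa_n(\Gamma)$ and the form $(\psi_n\beta\kappa_n^{-1})^*\omega$. This corrects $\psi_n\beta\kappa_n^{-1}$ to an element $\varphi_n\in\mathcal G$ such that $\varphi_n\kappa_n(e)=\psi_n\beta(e)$ for every edge $e$. Thus
$$f(H\circ\psi_n\beta)=\pi(\varphi_n)f(H\circ\kappa_n).$$
By Theorem 1.1, $f(H\circ\kappa_n)\to f(H)$ in $L^2$. Together with (1.1), this proves the convergence.

Under the last assumption, $\psi_n\beta$ preserves each face of $\Gamma_0$. The bumps can then be placed inside these faces, and $\varphi_n$ preserves the edges of $\Gamma_0$. ∎

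## 2. Braids

In this section, we determine the functions of many holonomies which are invariant under pure braids. The generator $\sigma_i$ of the braid group $B_N$ acts on $K^N$ by
$$(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},x_i).$$
This action preserves the Haar measure. The pure braid group $P_N$ also preserves
$$\Phi(x)=([x_1],\dots,[x_N],x_1\cdots x_N),$$
where brackets denote conjugacy classes.

**Proposition 2.1.** *For all sufficiently large $N$, every bounded $P_N$-invariant measurable function on $K^N$ is almost everywhere a function of $\Phi$. Equivalently, $P_N$ acts ergodically on almost every fibre of $\Phi$.*

### 2.1. Twist flows

For $g\in K$, define $\Xi(g)\in\mathfrak k$ by requiring $\operatorname{ad}\Xi(g)$ to be the orthogonal projection of $\operatorname{Ad}g$ onto $\operatorname{ad}\mathfrak k\subset\operatorname{End}\mathfrak k$. The map $\Xi$ is polynomial and equivariant, so $\Xi(g)$ is fixed by $\operatorname{Ad}g$. Moreover $\Xi(\exp X)=X+O(|X|^2)$.

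Let $V$ be the vector field on $K^N$ whose flow conjugates $x_1$ and $x_2$ by $\exp(t\,\Xi(x_1x_2))$ and fixes the other variables. Let $\mathcal V_N$ be the set of its images under $B_N$. These fields are polynomial, and their flows preserve $\Phi$ and the Haar measure.

Every bounded $P_N$-invariant function $u$ is annihilated by $\mathcal V_N$ in the sense of distributions. Indeed, $\sigma_1^2$ conjugates $x_1$ and $x_2$ by $g=x_1x_2$. For almost every $g$, the powers of $g$ are dense in a maximal torus whose Lie algebra contains $\Xi(g)$. So $u$ is invariant under the flow of $V$. The same holds for the other fields because $P_N$ is normal in $B_N$.

Set $D_N=N(d-r)-d$.

**Lemma 2.2.** *There is $N_1\ge3$ such that, for all $N\ge N_1$, the family $\mathcal V_N$ has rank at least $D_N$ at some point.*

*Proof.* We use a theorem of Dixmier [Di]: a polynomial vector field on a complex semisimple Lie algebra which annihilates the invariant polynomials has the form $X\mapsto[\eta(X),X]$, with $\eta$ polynomial. It implies that an endomorphism $A$ of $\mathfrak k$ such that $AX\in[\mathfrak k,X]$ for every regular $X$ belongs to $\operatorname{ad}\mathfrak k$.

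These conditions on $A$ are linear, so finitely many of them suffice. For all large $N$, we can thus choose regular elements $X_1,\dots,X_N$ which span $\mathfrak k$ and are such that the conditions $AX_i\in[\mathfrak k,X_i]$ force $A\in\operatorname{ad}\mathfrak k$.

The product of their adjoint orbits is a symplectic manifold of dimension $N(d-r)$. Let $(\dot X_i)$ be a tangent vector at $(X_i)$ which annihilates all the functions $\langle X_i,X_j\rangle$. If $\sum c_iX_i=0$, then $\sum c_i\dot X_i$ is orthogonal to every $X_j$, hence zero. So $\dot X_i=AX_i$ for some endomorphism $A$, which must lie in $\operatorname{ad}\mathfrak k$.

The Hamiltonian fields of these functions therefore span a space of dimension at least $D_N$. Up to sign, they are the fields
$$V_{ij}:\qquad\dot X_i=[X_j,X_i],\quad\dot X_j=[X_i,X_j].$$

Now use the coordinates $x_i=\exp(sX_i)$ and let $s\to0$. Each braid converges, with its derivatives, to the underlying permutation, and $s^{-1}V$ converges to $V_{12}$. Every $V_{ij}$ is thus a limit of rescaled elements of $\mathcal V_N$. The lemma follows from the lower semicontinuity of the rank. ∎

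### 2.2. The exceptional set

Let $U_N\subset K^N$ be the set where all the $x_i$ are regular, no non-zero vector of $\mathfrak k$ is fixed by all the $\operatorname{Ad}x_i$, and $\mathcal V_N$ has rank at least $D_N$. For $N\ge N_1$, its complement $Z_N$ is a proper algebraic subset of the irreducible real variety $K^N$. It is invariant under braids and under simultaneous conjugation. We refer to [BCR] for the dimension theory of real algebraic sets.

On a product of conjugacy classes, the differential of the product map has range
$$\sum_i\operatorname{Ad}(x_1\cdots x_{i-1})(1-\operatorname{Ad}x_i)\,\mathfrak k .\tag{2.1}$$
The orthogonal complement of this space consists of the vectors fixed by all the $\operatorname{Ad}x_i$. Hence $\Phi$ is a submersion on $U_N$, with fibres of dimension $D_N$, and $\mathcal V_N$ spans $\ker d\Phi$ there.

**Lemma 2.3.** *If $N>N_1$, every irreducible component of $Z_N$ of codimension one has the form $\{x_i\in Y_0\}$, where $Y_0$ is a null set of $K$ invariant under conjugation.*

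*Proof.* Let $Y$ be such a component. Say that $Y$ *depends on* $x_i$ if the projection forgetting $x_i$ sends $Y$ to a Zariski dense set. Otherwise, by a comparison of dimensions, $Y$ is a union of fibres of this projection.

Suppose that $Y$ depends on both $x_1$ and $x_N$. A generic point $y\in Y$ then satisfies
$$(y_1,\dots,y_{N-1})\in U_{N-1},\qquad(y_2,\dots,y_N)\in U_{N-1},$$
and no non-zero vector is fixed by all of $y_2,\dots,y_{N-1}$. The first two conditions show that the span of $\mathcal V_N$ at $y$ contains every vector of $\ker d\Phi$ whose first or last component vanishes. By the third condition and (2.1), the middle variables can compensate any variation of $y_1$ in its class. So these vectors span $\ker d\Phi$, and $y\in U_N$. This is a contradiction.

Suppose next that $Y$ depends on $x_i$ and $x_j$, with $i<j$. There is a braid which brings $x_i$ to the first place, conjugating it by $x_1\cdots x_{i-1}$, and $x_j$ to the last place, conjugating it by $(x_{j+1}\cdots x_N)^{-1}$, while the other variables keep their values. The image of $Y$ is a component which depends on its first and last variables, and this has just been excluded.

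Thus $Y=\{x_i\in Y_0\}$ for some $i$ and some proper algebraic subset $Y_0$. Since $K$ is connected, conjugation preserves each component of $Z_N$, and hence $Y_0$. ∎

*Proof of Proposition 2.1.* Take $N>N_1$. Discard the fibres on which some $x_i$ is singular or lies in one of the sets $Y_0$. By Sard's theorem, almost every remaining fibre is a manifold which meets $Z_N$ in a closed set covered by finitely many submanifolds of codimension at least two.

Since $K$ is simply connected, all fibres of the product map on a product of conjugacy classes are connected [AMM, Theorem 7.2]. So almost every fibre of $\Phi$ has a connected intersection with $U_N$.

On $U_N$, an invariant function is annihilated by fields which span $\ker d\Phi$. It is therefore locally a function of $\Phi$, almost everywhere. Covering $U_N$ by countably many product charts, we find that it is almost everywhere constant on almost every fibre. ∎

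## 3. The observables of a graph

In this section, we characterize $\mathcal H_\Gamma$ in terms of the representation alone. The first step is to show that the conjugacy classes of many small holonomies say nothing about their product.

**Lemma 3.1.** *Let $x_1,\dots,x_n$ be independent with density $p_{a/n}$. Let $q_n$ be the conditional density of their product given their conjugacy classes. Then $\mathbb E\|q_n-p_a\|_2^2\to0$.*

*Proof.* Let $\chi_\lambda$ be the irreducible characters, with dimensions $d_\lambda$, and write $\Delta\chi_\lambda=-c_\lambda\chi_\lambda$. Set $\varepsilon=a/n$ and
$$m_\lambda=\int|\chi_\lambda/d_\lambda|^2\,p_\varepsilon .$$
Given their classes, the $x_i$ are independent and uniform on them. Plancherel's formula gives
$$\mathbb E\|q_n-p_a\|_2^2=\sum_\lambda d_\lambda^2\big(m_\lambda^n-e^{-ac_\lambda}\big).\tag{3.1}$$
The terms are non-negative. The bounds below show that the sum is finite for $n\ge2$, which also proves that $q_n$ exists.

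Write $|\chi_\lambda/d_\lambda|^2$ as a convex combination $\sum_\nu b_\nu\chi_\nu/d_\nu$. The triangle inequality in the tensor product gives $c_\nu\le4c_\lambda$ whenever $b_\nu>0$. Since $K$ is semisimple, $d\chi_\lambda(1)=0$, and applying $\Delta$ at the identity gives $\sum b_\nu c_\nu=2c_\lambda$. Thus, for fixed $\lambda$,
$$m_\lambda=\sum_\nu b_\nu e^{-\varepsilon c_\nu/2}=1-\varepsilon c_\lambda+O(\varepsilon^2).$$
By convexity, there is also an absolute constant $\kappa>0$ such that
$$m_\lambda\le\tfrac12\big(1+e^{-2\varepsilon c_\lambda}\big)\le e^{-\kappa\min(\varepsilon c_\lambda,1)} .$$

The terms of (3.1) with $\varepsilon c_\lambda\le1$ are bounded by $d_\lambda^2e^{-\kappa ac_\lambda}$. Their sum tends to zero by dominated convergence. For the other terms, use $m_\lambda\le p_\varepsilon(1)/d_\lambda^2$ on two of the $n$ factors. Their sum is at most
$$e^{-\kappa(n-2)}\,p_{a/n}(1)^2\sum_\lambda d_\lambda^{-2}.$$
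The series converges by Weyl's dimension formula, and this bound tends to zero. ∎

**Proposition 3.2.** *If $\Gamma$ is a geodesic graph, the space of vectors fixed by $\mathcal G_\Gamma$ is $\mathcal H_\Gamma$.*

*Proof.* The vectors of $\mathcal H_\Gamma$ are fixed. Conversely, let $v$ be fixed. By truncation, we may assume that it is bounded. It suffices to prove that
$$\langle v,f-E_\Gamma f\rangle=0$$
for every geodesic graph $\Gamma_1\succcurlyeq\Gamma$ and every bounded $f\in\mathcal H_{\Gamma_1}$.

Divide each face of $\Gamma_1$ into $n$ faces of equal area, and call the resulting graph $\Gamma_n$. Denote by $h$ and $h_1$ the restrictions of $H$ to $\Gamma$ and $\Gamma_1$. Let $C_n$ be the family of the conjugacy classes of the holonomies around the faces of $\Gamma_n$.

Choose a point in each face of $\Gamma_n$, weighted by its area. A pure braid of the points contained in one face of $\Gamma$ is represented by a product of Dehn twists, supported in this face and away from the vertices of $\Gamma_n$. This is a placement, and it induces a unitary operator $U$ on $\mathcal H_{\Gamma_n}$.

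By Proposition 1.4, there are $\varphi_k\in\mathcal G_\Gamma$ such that $\langle\pi(\varphi_k)g,Ug\rangle\to\|g\|^2$ for all $g\in\mathcal H_{\Gamma_n}$. Hence $\pi(\varphi_k)g\to Ug$ in norm, and $\langle v,Ug\rangle=\langle v,g\rangle$. So $v_n=E_{\Gamma_n}v$ is invariant under the pure braids of every face of $\Gamma$.

By Lemma 1.2, given $h$ and $C_n$, the tuples of lassos in the different faces of $\Gamma$ are independent, and each has the conditional Haar law on a fibre of $\Phi$. The value of $\Phi$ has an absolutely continuous law. By Proposition 2.1, $v_n$ is a function of $(h,C_n)$ for large $n$.

By Lemma 1.2 again, the joint law of $(h_1,C_n)$ is
$$Z^{-1}\prod_{F}q_{F,n}(h_1(\partial F))\,dh_1\,\mathbb P_0(dC_n).$$
Here $F$ runs over the faces of $\Gamma_1$, $\mathbb P_0$ is the law of the classes of independent variables with the corresponding heat kernel densities, and $q_{F,n}$ is the density of Lemma 3.1 for $a=|F|$.

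Under $\mathbb P_0$, the $q_{F,n}$ are independent and have the bounded means $p_{|F|}$. Each $h_1(\partial F)$ is uniform under $dh_1$. Replacing the factors by their means one at a time, we see that this law is within
$$C\sum_F\mathbb E\|q_{F,n}-p_{|F|}\|_1=o(1)$$
of $\rho(h_1)\,dh_1\,\mathbb P_0(dC_n)$ in total variation.

Under this product law, $f-E_\Gamma f$ is orthogonal to every function of $(h,C_n)$. Since the $v_n$ are uniformly bounded,
$$\langle v,f-E_\Gamma f\rangle=\langle v_n,f-E_\Gamma f\rangle\longrightarrow0 .\qquad∎$$

## 4. Intertwining operators

In this section, we prove Theorems A and B. Let $T:\mathcal H\to\mathcal H'$ be a bounded intertwining operator, and let $\Gamma$ be a geodesic graph.

Both $T$ and $T^*$ preserve the vectors fixed by $\mathcal G_\Gamma$. By Proposition 3.2, $TE_\Gamma=E'_\Gamma T$. Proposition 1.4 then gives, for any two placements,
$$(J'_{\beta_1})^*J'_{\beta_2}\,T=T\,J_{\beta_1}^*J_{\beta_2}\qquad\text{on }\mathcal H_\Gamma .\tag{4.1}$$

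### 4.1. Exchange across an edge

Let $e$ be an edge starting at a vertex $o$. For $k\in K$ and $h\in K^E$, let $k\cdot h$ be obtained by replacing $h_e$ with $kh_e$. For smooth $f$, let $\nabla_ef(h)\in\mathfrak k_{\mathbb C}$ be the gradient of $k\mapsto f(k\cdot h)$ at $k=1$. Set
$$\langle df,dg\rangle=\sum_e\langle\nabla_ef,\nabla_eg\rangle,\qquad L=\sum_e\nabla_e^*\nabla_e ,$$
where the adjoints are taken in $L^2(\rho)$. The operator $L$ is elliptic on $K^E$, has analytic coefficients, and commutes with gauge transformations.

**Lemma 4.1.** *The operator $T$ sends each eigenspace of $L$ in $\mathcal H_\Gamma$ into the eigenspace of $L'$ with the same eigenvalue. In particular, $T$ and $T^*$ preserve smooth functions.*

*Proof.* Place two points $s_+$ and $s_-$ near the middle of $e$, on opposite sides of it, and give each the weight $\varepsilon$. Add one point in each face, weighted so that the identity is a placement. Call this weighted set $Q$, and write $J=J_{\mathrm{id}}$.

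Let $\gamma$ be a diffeomorphism supported near the middle of $e$ which makes $e$ pass on the other side of each of $s_+$ and $s_-$. It is also a placement.

Let $\delta_\pm$ be the holonomies of lassos around $s_\pm$, based at $o$ and running along $e$. With suitable orientations and labelling,
$$Jf=f(h),\qquad J_\gamma f=f(\delta_+\delta_-\cdot h).$$
On gauge-invariant functions, the measure $\mu_Q$ takes the form
$$\rho_\varepsilon(h,\delta_+,\delta_-)\,p_\varepsilon(\delta_+)\,p_\varepsilon(\delta_-)\,dh\,d\delta_+\,d\delta_- .$$
The function $\rho_\varepsilon$ is smooth in all its variables up to $\varepsilon=0$, and $\rho_0(h,1,1)=\rho(h)$.

Write $\delta_\pm=\exp(\sqrt\varepsilon\,\xi_\pm)$ with $\xi_\pm$ of minimal norm. As $\varepsilon\to0$, the pair $\xi=(\xi_+,\xi_-)$ becomes a pair of independent standard Gaussian vectors, independent of $h$, and its moments converge. Set $R_\varepsilon=\varepsilon^{-1/2}(J_\gamma-J)$. For smooth $f$,
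$$R_\varepsilon f=\langle\nabla_ef,\xi_++\xi_-\rangle+O(\sqrt\varepsilon\,|\xi|^2).\tag{4.2}$$
Therefore $\langle R_\varepsilon f,R_\varepsilon g\rangle\to2\,\mathbb E\langle\nabla_ef,\nabla_eg\rangle$.

The function $J^*J_\gamma f(h)$ is the integral of
$$\rho(h)^{-1}\,\rho_\varepsilon(h,\delta_+,\delta_-)\,f(\delta_+\delta_-\cdot h)$$
against $p_\varepsilon(\delta_+)p_\varepsilon(\delta_-)$. By the heat equation, it equals $f(h)+O(\varepsilon)$ uniformly. The change of variables $h\mapsto\delta_+\delta_-\cdot h$ gives the same estimate for $J_\gamma^*Jf$. Hence $R_\varepsilon^*R_\varepsilon f$ is bounded, and it converges weakly to $2\nabla_e^*\nabla_ef$.

By (4.1), $T$ intertwines the operators $R_\varepsilon^*R_\varepsilon$. Passing to the limit and summing over the edges, we find
$$\langle Tf,L'g\rangle=\langle TLf,g\rangle$$
for smooth $f$ and $g$. Taking eigenfunctions proves the first assertion. The second follows because the smooth functions are those in the domain of every power of $L$. ∎

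### 4.2. Transport along a loop

**Lemma 4.2.** *Let $f\in\mathcal H_\Gamma$ and $g\in\mathcal H'_\Gamma$ be smooth. For every piecewise geodesic loop $c$ based at the origin $o$ of $e$,*
$$\mathbb E\big\langle\operatorname{Ad}(H'(c))\nabla_eTf,\nabla_eg\big\rangle=\mathbb E\big\langle\operatorname{Ad}(H(c))\nabla_ef,\nabla_eT^*g\big\rangle .\tag{4.3}$$

*Proof.* Refining $\Gamma$ and replacing $e$ by its initial segment changes none of the gradients. We may thus assume that $c$ is a loop in $\Gamma$.

We keep the notation of the previous proof. Push the point $s_+$ back along the stem of its lasso, then around $c$, then forward to its original position. Perturb this route slightly so that it avoids the vertices and $s_-$. The resulting isotopy is stationary near the vertices and near $Q\setminus\{s_+\}$. Its final map $\eta$ fixes $Q$, so that $\eta$ and $\eta\gamma$ are placements.

Composition with $\eta$ replaces $(h,\delta_+,\delta_-)$ by a triple $(\tilde h,\tilde\delta_+,\tilde\delta_-)$ of fixed words in these variables. These words have the following properties.

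- If $\delta_+=1$, then $\tilde h=h$ and $\tilde\delta_-=\delta_-$.
- The element $\tilde\delta_-$ is conjugate to $\delta_-$.
- One has $\tilde\delta_+=w\delta_+w^{-1}$, where $w=h(c)$ when $\delta_+=\delta_-=1$.

The first two properties show that $\tilde\delta_-=\delta_-$ as soon as either of $\delta_\pm$ is trivial. By smoothness, the distance between $\tilde\delta_-$ and $\delta_-$ is $O(\varepsilon|\xi|^2)$. Also, $\tilde h$ and $w$ are within $O(\sqrt\varepsilon|\xi|)$ of $h$ and $h(c)$. Setting $S_\varepsilon=\varepsilon^{-1/2}(J_{\eta\gamma}-J_\eta)$, we obtain
$$S_\varepsilon f=\big\langle\nabla_ef,\operatorname{Ad}(h(c))\xi_++\xi_-\big\rangle+O(\sqrt\varepsilon\,|\xi|^2).$$
Together with (4.2), this gives, for smooth $f_1$ and $f_2$,
$$\langle S_\varepsilon f_1,R_\varepsilon f_2\rangle-\tfrac12\langle R_\varepsilon f_1,R_\varepsilon f_2\rangle\longrightarrow\mathbb E\big\langle\operatorname{Ad}(H(c))^{-1}\nabla_ef_1,\nabla_ef_2\big\rangle .$$

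By (4.1), the left-hand side takes the same value on $(Tf,g)$ for $K'$ as on $(f,T^*g)$ for $K$. These four functions are smooth by Lemma 4.1. We pass to the limit and replace $c$ by its inverse. ∎

We now replace the matrices in (4.3) by scalars. Define the adjoint Wilson loops
$$w_c=d^{-1}\operatorname{tr}\operatorname{Ad}H(c)\in[-1,1].$$
Choose geodesic graphs $\Gamma\preccurlyeq\Gamma_1\preccurlyeq\Gamma_2\preccurlyeq\cdots$ such that the faces of $\Gamma_n$ have area at most $2^{-n}|\Sigma|$. Let $W$ be the countable family of the $w_c$, for $c$ a loop in one of these graphs. Define $W'$ in the same way.

**Proposition 4.3.** *For smooth $f\in\mathcal H_\Gamma$ and $g\in\mathcal H'_\Gamma$, and every bounded Borel function $m$,*
$$\mathbb E\big[m(W')\,\langle dTf,dg\rangle\big]=\mathbb E\big[m(W)\,\langle df,dT^*g\rangle\big].\tag{4.4}$$

*Proof.* By linearity, (4.3) holds for every element of the group algebra of the piecewise geodesic loops based at $o$.

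Let $u_1,u_2$ be two elements of a basis of $\pi_1(\Gamma,o)$. Their holonomies have a joint density, so they generate a dense subgroup almost surely, both for $H$ and for $H'$. Let $\nu$ be the uniform measure on $\{1,u_1^{\pm1},u_2^{\pm1}\}$, and set
$$a_n(c)=\sum_u\nu^{*n}(u)\;ucu^{-1}.$$

A lazy random walk whose steps generate a dense subgroup of a compact group converges in law to the Haar measure [KI]. The representation $\mathfrak k_{\mathbb C}$ is irreducible. By Schur's lemma, the image of $a_n(c)$ under $\operatorname{Ad}\circ H$ therefore converges almost surely to $w_c\,\mathrm{Id}$, and its norm is at most one. The same holds for $H'$.

Apply (4.3) to $a_n(c_1)\cdots a_n(c_k)$ and let $n\to\infty$. This gives (4.3) with the matrices replaced by $w'_{c_1}\cdots w'_{c_k}$ and $w_{c_1}\cdots w_{c_k}$. Wilson loops do not depend on the base point, so we may sum over $e$. We obtain (4.4) for polynomial $m$, and polynomials determine finite complex measures on $[-1,1]^{\mathbb N}$. ∎

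### 4.3. The information carried by the adjoint Wilson loops

**Lemma 4.4.**

1. *If $\mathfrak k$ and $\mathfrak k'$ are not isometrically isomorphic, the laws of $W$ and $W'$ are mutually singular.*
2. *Every $\Lambda$-invariant element of $\mathcal H_\Gamma$ is almost surely a function of $W$.*

*Proof.* Let $\Pi$ be the union of the groups $\pi_1(\Gamma_n,o)$. Choose a face $F_0$ of $\Gamma$ with $|F_0|\le|\Sigma|/2$. Let $c_{\rm ad}$ be the Casimir constant of the adjoint representation. The Killing form equals $-c_{\rm ad}\langle\cdot,\cdot\rangle$, so this constant determines the inner product. Almost surely:

- (a) the group $H(\pi_1\Gamma)$ is dense in $K$;
- (b) the maximum of $\operatorname{dist}(1,H(\partial F))$ over the faces of $\Gamma_n$ tends to zero;
- (c) the sum of $1-w_{\partial F}$ over the faces of $\Gamma_n$ contained in $F_0$ tends to $c_{\rm ad}|F_0|/2$.

We have already used (a). For (b), Lemma 1.2 gives $\mathbb E\operatorname{dist}(1,H(\partial F))^4=O(|F|^2)$, which is summable over all faces of all the $\Gamma_n$. For independent holonomies, the sum in (c) has mean $c_{\rm ad}|F_0|/2+O(2^{-n})$ and variance $O(2^{-n})$. So (c) follows from Lemma 1.2 and the Borel–Cantelli lemma.

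Let $h:\Pi\to K$ and $h':\Pi\to K'$ be homomorphisms with these properties which give the same values to the Wilson loops. The complexified representations $\operatorname{Ad}\circ h$ and $\operatorname{Ad}\circ h'$ are irreducible and have proportional characters. They are therefore isomorphic.

Taking the closures of their images gives an isomorphism between the adjoint groups. It lifts to an isomorphism $\theta:K\to K'$, and
$$h'=\chi\cdot(\theta\circ h)$$
for a homomorphism $\chi:\Pi\to Z(K')$. By (c), $\theta$ is an isometry. This proves the first assertion.

By (b), $\chi$ is trivial on all face boundaries of $\Gamma_n$ for large $n$. Hence it factors through $\pi_1(\Sigma)$. When $K=K'$, a function of the holonomies of $\Gamma$ which is invariant under conjugation and under $\Lambda$ thus takes the same value at $h$ and $h'$. On a Borel set of full measure, it is constant on the fibres of $W$. This proves the second assertion. ∎

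*Proof of Theorem B.* Extend the intertwining operator by zero on the constants. The two sides of (4.4) define the same complex measure, which is absolutely continuous with respect to two mutually singular laws. It is therefore zero.

Taking $m=1$ and $g=Tf$ gives $dTf=0$. Since $Tf$ has mean zero, it vanishes. This holds for every smooth $f$ on every geodesic graph, so $T=0$. ∎

### 4.4. The commutant

*Proof of Theorem A.* Let $T$ commute with $\pi(\mathcal G)$ on $\mathcal H_0$, and extend it by zero on the constants. Fix a geodesic graph $\Gamma$, and let $X$ be the quotient of $K^E$ by the gauge group.

By Lemma 4.4, we may use in (4.4) any bounded $\Lambda$-invariant function on $X$. Since $\Lambda$ preserves the measure, it follows that, for smooth $f$ and $g$,
$$\sum_{z\in\Lambda}z\,\langle dTf,dg\rangle=\sum_{z\in\Lambda}z\,\langle df,dT^*g\rangle\tag{4.5}$$
at every point of $X$.

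Choose a point $x\in X$ represented by a homomorphism $h$ with dense image. Its stabilizer in the gauge group is the centre of $K$, which acts trivially. Near $x$, the space $X$ is thus a Riemannian manifold, of dimension at least $d\ge3$.

The stabilizer of $x$ in $\Lambda$ is trivial. Indeed, suppose that $\chi\cdot(\theta\circ h)=khk^{-1}$. Then $\theta$ agrees with conjugation by $k$ on the commutator subgroup of the image of $h$, which is dense. So $\theta$ is this inner automorphism, and $\chi=1$. We can therefore choose a ball $B$ around $x$ whose translates under $\Lambda$ are pairwise disjoint.

Fix $z\in\Lambda$. The operator $S=Tz^{-1}$ also commutes with $\pi(\mathcal G)$. For $u,v\in C_c^\infty(B)$, the identity (4.5) for $S$ reduces on $B$ to
$$\langle dSu,dv\rangle=\langle du,dS^*v\rangle .$$
The value of $dSu$ at a point of $B$ thus depends only on the value of $du$ at that point. Hence $dSu=A\,du$ on $B$, for a smooth field $A$ of endomorphisms of the complexified cotangent space.

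The form $A\,du$ is closed for every $u$. Applying this to $u^2$ gives $du\wedge A\,du=0$. Every covector is therefore an eigenvector of $A$, so $A$ is multiplication by a function $\lambda_z$. Then $d\lambda_z\wedge du=0$ for every $u$. Since $\dim B\ge2$, the function $\lambda_z$ is constant.

Let $\zeta\in C_c^\infty(B)$ be equal to $1$ on a smaller ball $B'$. Any smooth $f$ can be written
$$f=\sum_z z^{-1}(\zeta\cdot zf)+f_0 ,$$
where $f_0$ vanishes on all translates of $B'$. By (4.5), with $g$ supported in $B'$, we have $dTf_0=0$ on $B'$. Hence
$$d\Big(Tf-\sum_z\lambda_z\,zf\Big)=0\qquad\text{on }B'.$$

If $f$ is an eigenfunction of $L$, so is $Tf$, by Lemma 4.1. The function in parentheses is then analytic on the connected manifold $K^E$ and constant on an open set, so it is constant. The eigenfunctions are total, and therefore
$$T=\sum_z\lambda_z\,z\qquad\text{on }\mathcal H_\Gamma\cap\mathcal H_0 .$$

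The functions of mean zero supported in $B$ generate, under $\Lambda$, infinitely many copies of the regular representation. In particular, the coefficients $\lambda_z$ are unique. Since geodesic graphs form a directed family, these coefficients do not depend on $\Gamma$, and the formula holds on $\mathcal H_0$.

The commutant is thus isomorphic to $\mathbb C[\Lambda]$, and each irreducible representation of $\Lambda$ occurs with infinite multiplicity. This gives the stated decomposition. ∎

## 5. Homeomorphisms and white noise

In this section, we use Theorem A to extend to all observables properties which we check on a few Wilson loops. By that theorem, a closed subspace of $\mathcal H_0$ invariant under both $\mathcal G$ and $\Lambda$ is a sum of isotypic components $V_\sigma\otimes\mathcal H^\sigma$.

### 5.1. Uniform limits of diffeomorphisms

*Proof of Theorem C, first assertion.* Let $\mathcal H_c$ be the space of vectors $v$ such that $\pi(\varphi_n)v\to v$ whenever $\varphi_n\to\mathrm{id}$ uniformly. It is closed and invariant under $\mathcal G$ and $\Lambda$, and its bounded elements form an algebra.

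Let $\gamma$ be a smooth simple closed curve. Take an annular neighbourhood of $\gamma$ of small area $a$, and let $\gamma'$ be one of its boundary curves. For large $n$, the curve $\varphi_n\gamma$ lies in this annulus and is homotopic there to $\gamma$. Together with $\gamma'$, it bounds an annulus of area at most $a$.

Cut this annulus along an arc $c$. It becomes a face of a graph, with boundary $\gamma'c(\varphi_n\gamma)^{-1}c^{-1}$. By Lemma 1.2, the expected distance between the conjugacy classes of $H(\varphi_n\gamma)$ and $H(\gamma')$ is $O(\sqrt a)$. The same holds with $\gamma$ in place of $\varphi_n\gamma$. Since $a$ is arbitrary, every continuous class function of $H(\gamma)$ belongs to $\mathcal H_c$.

For each $z=(\chi,\theta)\ne1$ in $\Lambda$, choose a smooth simple closed curve $\gamma_z$. If $\theta$ is not inner, take it contractible. Otherwise, take it such that $\chi(\gamma_z)\ne1$. In both cases, $z$ acts on the class of $H(\gamma_z)$ by a non-trivial affine symmetry of the Weyl alcove, so it moves this class almost surely.

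Let $Y$ be the tuple of these classes, together with the class of one further simple closed curve. Its law has no atom, and $\Lambda$ acts on it almost surely freely. Hence $L^2(\sigma(Y))\cap\mathcal H_0$ meets every isotypic component non-trivially. It is contained in $\mathcal H_c$, so $\mathcal H_c=\mathcal H$.

Finally, if $\varphi_n\in\mathcal G$ converges in $\operatorname{Homeo}(\Sigma)$, then $\varphi_n^{-1}\varphi_m$ and $\varphi_n\varphi_m^{-1}$ tend to the identity. So $\pi(\varphi_n)$ and its inverse converge strongly, and the limits define the required extension. ∎

### 5.2. Twists in thin annuli

*Proof of Theorem C, second assertion.* The insensitive vectors form a closed subspace invariant under $\mathcal G$ and $\Lambda$. If it contains a non-constant vector, it contains an isotypic component. That component contains a non-zero function $v$ supported in the translates of a very small ball $B$, as in Section 4.4.

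The function $\sum_z|zv|$ is then insensitive, $\Lambda$-invariant and non-constant. By Theorem A, every $\Lambda$-invariant vector is insensitive. It therefore suffices to exhibit one loop $l$ such that $w_l$ is not insensitive.

In a disc of $\Sigma$, take an annulus with coordinates $(s,t)\in[-s_0,s_0]\times\mathbb R/\mathbb Z$ in which $\omega=ds\wedge dt$. Let $c$ be the segment $t=0$. Attach small simple loops $l_-$ and $l_+$ to its initial and final points, outside the annulus, and set
$$l=l_-\,c\,l_+\,c^{-1},\qquad x=H(l_-),\qquad y=H(c\,l_+c^{-1}).$$
Let $g_s$ be the holonomy of the lasso which follows $c$ up to the level $s$ and goes once around the annulus. Write $w(k)=d^{-1}\operatorname{tr}\operatorname{Ad}k$, so that $w_l=w(xy)$.

For a small $a>0$ and an integer $k$, consider
$$\varphi(s,t)=(s,t+k\,b(s)),$$
where $b$ is a smooth function supported in $[-a,2a]$ which increases from $0$ to $1$, equals $1$ on $[0,a]$, and then decreases to $0$. This is the time-one map of an area-preserving flow supported in a set of area $3a$.

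As $b$ tends to the indicator function of $[0,a]$, the path $\varphi(c)$ converges uniformly and in length. Its limit is $c$ with $k$ turns inserted at the level $0$ and $-k$ turns at the level $a$. By Theorem 1.1,
$$\pi(\varphi)w_l\longrightarrow w(x\,m_k\,y\,m_k^{-1})\quad\text{in }L^2,\qquad m_k=g_0^k\,g_a^{-k}.$$

The pair $(g_0,g_a)$ has a density. Almost surely, the sequence $(g_0^k,g_a^{-k})$ is therefore equidistributed in the product $T_0\times T_a$ of the maximal tori containing $g_0$ and $g_a$. The Cesàro means in $k$ of $\mathbb E|w(xm_kym_k^{-1})-w(xy)|^2$ converge to
$$\mathbb E\int_{T_0\times T_a}\big|w(x\,t_0t_a\,y\,t_a^{-1}t_0^{-1})-w(xy)\big|^2\,dt_0\,dt_a .$$
As $a\to0$, we have $g_a\to g_0$ in probability, and this quantity tends to
$$I=\mathbb E\int_{T_0}\big|w(x\,t\,y\,t^{-1})-w(xy)\big|^2\,dt .$$

The triple $(g_0,x,y)$ has a positive density. The inner integral is continuous where $g_0$ is regular, and it is positive when $x=y^{-1}$ and $y\notin T_0$. So $I>0$.

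For every small $a$, we can thus choose $k$ and $b$ such that $\|\pi(\varphi)w_l-w_l\|^2\ge I/2$. Hence $w_l$ is not insensitive. ∎

### 5.3. Noises and couplings

*Proof of Corollary D.* If the supports of $\varphi_n\in\mathcal G$ have areas tending to zero, then $u\circ\varphi_n^{-1}\to u$ in $L^2(\Sigma)$. Hence $\arctan\xi(u)$ is insensitive. It is constant by Theorem C.

An invariant coupling defines, by conditional expectation, an intertwining contraction $T:\mathcal H\to\mathcal H'$ which fixes the constants and sends $\mathcal H_0$ into $\mathcal H_0'$. Under the assumption of Theorem B, it vanishes on $\mathcal H_0$, so the coupling is independent.

For a coupling of $\mathcal A$ with itself, Theorem A gives $T=\sum_z\lambda_z z$ on $\mathcal H_0$. The coupling is then the combination of the deterministic couplings with coefficients $\lambda_z$ and of the independent coupling with coefficient $1-\sum_z\lambda_z$. On any geodesic graph, these measures on $X\times X$ are mutually singular, because the law on $X$ has no atom and $\Lambda$ acts almost surely freely. All the coefficients are therefore non-negative. ∎
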